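\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Monotonicity and decay of correlations for\\ intermittent maps with unbounded derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cristadoro, Haydn, Marie and Vaienti that Pikovsky's circle maps have correlations of order $n^{-1/(\gamma-1)}$, for every $\gamma>1$ and every H\"older exponent. The proof uses the convexity and the symmetry of the inverse branches. It needs no distortion estimate, tower or spectral theory. The same argument also leads to the sharp asymptotics of the correlations and to the Gaussian and stable limit laws.
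\end{abstract}

\section{Introduction}

A neutral fixed point slows the mixing of an expanding map from an exponential to a polynomial rate. For maps of Pomeau--Manneville type, a direct argument with monotone densities finds this rate up to a logarithm \cite{LSV}. The exact rate is usually reached by inducing: one bounds the distortion of a first return map and then applies Young's theorem on towers \cite{Y} or operator renewal theory \cite{Sa,G1}.

Maps with both a neutral fixed point and a point of infinite slope go back to Grossmann and Horner \cite{GH} and to Pikovsky \cite{P}. Their rate of mixing was established by Cristadoro, Haydn, Marie and Vaienti \cite{CHMV}, by means of a distortion bound and a tower. Bose and Murray \cite{BM} recovered it, with another tower, for the expanding factors of generalized baker's transformations, and showed that it is sharp in the symmetric case. Larger classes of maps are treated in \cite{Ch,CLM}, and random or sequential compositions in \cite{MR,KL}. All the proofs of the upper bound that we know go through an induced map and its distortion.

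We consider here the circle maps of \cite{P,CHMV}. Fix $\gamma>1$, let $\mathbb T=[-1,1]/\!\sim$, and put
\begin{equation}\label{uv}
u(x)=\begin{cases}
\frac1{2\gamma}(1+x)^\gamma, & -1\le x\le 0,\\[3pt]
x+\frac1{2\gamma}(1-x)^\gamma, & \phantom{-}0\le x\le 1,
\end{cases}
\qquad\qquad v(x)=-u(-x).
\end{equation}
The map $T$ equals $u^{-1}$ on $[0,1]$ and $v^{-1}$ on $[-1,0]$. It has a neutral fixed point at $\pm1$ and infinite slope at $0$, and it preserves the probability measure $dm=dx/2$. The main result of \cite{CHMV} is the estimate
$$
\Cor_n(\varphi,\psi):=\int\varphi\,(\psi\circ T^n)\,dm-\int\varphi\,dm\int\psi\,dm=\mathcal O\big(n^{-\frac1{\gamma-1}}\big)
$$
for H\"older $\varphi$ and bounded $\psi$.

To prove it we follow random backward orbits, coupled so that they keep their order. By symmetry, the orbits of $y$ and $-y$ are no more likely to have opposite signs at time $n$ than the orbit of $y$ is to have never changed sign, and this last probability is explicit. While two orbits have the same sign, each change of that sign at least halves their distance. These two observations give the theorem.

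Several ingredients are borrowed. Bounding correlations by coupling backward chains, and looking at their last disagreement, is the method of Bressaud, Fern\'andez and Galves \cite{BFG}. Order-preserving couplings are classical for Markov chains \cite{LT,DMS}. Monotonicity properties of transfer operators are exploited in \cite{LSV} and, together with inducing, in \cite{KW}. We claim no novelty for the invariance of odd monotone functions, which, as far as we recall, underlies the lower bound in \cite{BM}. What we have not seen elsewhere is the upper bound of Lemma~\ref{reflect} and its use in place of distortion.

Section 2 and the first proof of Section 3 contain the whole argument, and rely on no outside result. The rest of Section 3, and Section 4, show that the optimal bounds and the limit theorems of \cite{CHMV} follow from the same pointwise estimate. Section 5 gives two extensions. We do not revisit the recurrence statistics or the general interval maps which are also studied in \cite{CHMV}.

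\section{Monotonicity}

\emph{Notations}: We set $\alpha=\frac1{\gamma-1}$ and $p=\alpha+1=\gamma\alpha$. The symbol $\lesssim$ hides a constant which, unless we say otherwise, depends only on $\gamma$ and on the H\"older exponent $\nu\in(0,1]$. The $\nu$-H\"older constant of $\varphi:[-1,1]\to\mathbb R$ is $|\varphi|_\nu$, and $|J|$ is the length of an interval $J$.

\medskip
By (\ref{uv}), the branches $u$ and $v$ are $C^1$ and increasing, $v<0<u$ on $(-1,1)$, and
\begin{equation}\label{basic}
u'+v'=1,\qquad u'\ \text{is increasing},\qquad u'(0)=\tfrac12 .
\end{equation}
The transfer operator
$$
Pf=u'\cdot f\circ u+v'\cdot f\circ v
$$
satisfies $\int f\,(\psi\circ T)\,dm=\int(Pf)\,\psi\,dm$ and $P1=1$. It commutes with the reflection $x\mapsto-x$. With $u^n$ the $n$-th iterate of $u$, define
$$
\eps_n=1-u^n(0),\qquad w_n(x)=(u^n)'(|x|),\qquad\text{so that}\qquad \int w_n\,dm=\eps_n .
$$

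\begin{lemma}\label{scal}
We have $\eps_n\sim(2\gamma\alpha/n)^{\alpha}$, and $w_n(x)\lesssim(1-|x|)^{-\gamma}(n+1)^{-p}$ for $|x|<1$.
\end{lemma}

\begin{proof}
Let $0\le x<1$ and $\delta_n=1-u^n(x)$. Then $\delta_{n+1}=\delta_n-\delta_n^\gamma/(2\gamma)$. Hence $\delta_n\to0$ and $\delta_{n+1}^{1-\gamma}-\delta_n^{1-\gamma}\to\frac{\gamma-1}{2\gamma}$, which gives $\delta_n\sim(2\gamma\alpha/n)^\alpha$. For $x=0$ this is the first claim. Since $u^n$ is convex,
\begin{equation}\label{chord}
w_n(x)\le\frac{u^n(u(x))-u^n(x)}{u(x)-x}=\Big(\frac{\delta_n}{\delta_0}\Big)^{\gamma},
\end{equation}
and the second claim follows from $\delta_n\le\eps_n$.
\end{proof}

Let $\xi_1,\xi_2,\dots$ be independent and uniform on $(0,1)$. The random backward orbit of $x\in(-1,1)$ is defined by $X^x_0=x$ and
$$
X^x_{n}=\begin{cases}u(X^x_{n-1})&\text{if }\xi_n\le u'(X^x_{n-1}),\\ v(X^x_{n-1})&\text{otherwise.}\end{cases}
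$$
It is a Markov chain with $\E f(X_n^x)=P^nf(x)$. For $n\ge1$ the point $X^x_n$ is nonzero, and its sign tells which branch was used last. For $x\ne0$, the probability that $X^x_0,\dots,X^x_n$ all have the same sign is $w_n(x)$. The same $\xi_n$ serve for all starting points, and
\begin{equation}\label{order}
x\le y\quad\Longrightarrow\quad X^x_n\le X^y_n\quad\text{for all }n .
\end{equation}
Indeed, $u'$ is increasing, so at each step either both points use the same branch, or the lower one uses $v$ and the upper one uses $u$.

\begin{lemma}\label{reflect}
For $0<y<1$ and $n\ge0$ we have $\ \PP(X_n^{-y}<0<X_n^y)\le w_n(y)$.
\end{lemma}

\begin{proof}
The function $f_n=P^n\sgn$ is odd, and it is nondecreasing by (\ref{order}). Therefore $f_n\circ v\le0$, and so $f_{n+1}\le u'\cdot f_n\circ u$. Since $f_0\le1$, induction gives $f_n\le(u^n)'$. By (\ref{order}), the probability in question equals $\frac12\big(f_n(y)-f_n(-y)\big)=f_n(y)$.
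\end{proof}

\begin{lemma}\label{runs}
Let $N_n$ be the number of sign changes in $X^0_1,\dots,X^0_n$, with $N_0=0$. Then $\E\,2^{-\nu N_n}\lesssim(n+1)^{-p}$.
\end{lemma}

\begin{proof}
Cut $X^0_1,X^0_2,\dots$ into maximal runs of constant sign. Each run begins in $u([-1,0])\cup v([0,1])=[-\frac1{2\gamma},\frac1{2\gamma}]$. By the strong Markov property and Lemma~\ref{scal}, the $i$-th run has length at least $r$ with probability $\lesssim r^{-p}$, for all $i$ and all $r>0$. If $n\ge1$ and $N_n=j-1$, one of the first $j$ runs has length at least $n/j$. Hence
$$
\E\,2^{-\nu N_n}\lesssim\sum_{j\ge1}2^{-\nu(j-1)}\,j\,(n/j)^{-p}\lesssim n^{-p}.
$$
\end{proof}

\begin{proposition}[Pointwise estimate]\label{point}
For every $\nu$-H\"older $\varphi$, every $|x|<1$ and every $n\ge0$,
$$
|P^n\varphi(x)-P^n\varphi(0)|\lesssim|\varphi|_\nu\sum_{k=0}^n w_k(x)\,(n-k+1)^{-p}.
$$
\end{proposition}

\begin{proof}
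We may assume $y=|x|>0$. By (\ref{order}) the interval $J_n=[X_n^{-y},X_n^y]$ contains $X_n^x$ and $X_n^0$. The left hand side is therefore at most $|\varphi|_\nu\,\E|J_n|^\nu$.

Fix $k\le n$. Let $(W_i)_{i\ge k}$ be the orbit started from $W_k=0$ and driven by $\xi_{k+1},\xi_{k+2},\dots$. The number $N_{k,n}$ of sign changes in $W_{k+1},\dots,W_n$ is independent of $J_k$ and has the law of $N_{n-k}$.

Suppose that $k$ is the last index in $\{0,\dots,n\}$ with $0\in J_k$. Then $W_i\in J_i$ for $i\geq k$, by (\ref{order}). For $k<i\le n$ both endpoints of $J_i$ have the sign of $W_i$. Thus $J_i=u(J_{i-1})$ if $W_i>0$, and $J_i=v(J_{i-1})$ if $W_i<0$. By (\ref{basic}) both branches have slope at most $1$, while $u'\le\frac12$ on $[-1,0]$ and $v'\le\frac12$ on $[0,1]$. So the length never grows after time $k$, and it is at least halved at each sign change of $W$. Hence $|J_n|\le2\cdot2^{-N_{k,n}}$.

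Since $0\in J_0$, such a last index always exists. Consequently
$$
\E|J_n|^\nu\le 2^\nu\sum_{k=0}^n\E\big[\mathbf 1_{\{0\in J_k\}}2^{-\nu N_{k,n}}\big]
=2^\nu\sum_{k=0}^n\PP(0\in J_k)\ \E\,2^{-\nu N_{n-k}},
$$
and Lemmas~\ref{reflect} and~\ref{runs} finish the proof.
\end{proof}

\section{Decay of correlations}

It remains to integrate the pointwise estimate. We will use that, for $0<s\le p$,
\begin{equation}\label{conv}
\sum_{k=0}^n(k+1)^{-s}(n-k+1)^{-p}\lesssim(n+1)^{-s}.
\end{equation}
The terms with $k\ge n/2$ sum to $\mathcal O((n+1)^{-s})$ because $p>1$, and each term with $k<n/2$ is at most the term of index $n-k$.

\begin{proposition}[Main theorem]\label{main}
Let $\gamma>1$ and $0<\nu\le1$. There is a constant $C=C(\gamma,\nu)$ such that, for all $\nu$-H\"older $\varphi:[-1,1]\to\mathbb R$, all $\psi\in L^\infty(m)$ and all $n\ge1$,
$$
\left|\int\varphi\,(\psi\circ T^n)\,dm-\int\varphi\,dm\int\psi\,dm\right|\le C\,|\varphi|_\nu\,\|\psi\|_\infty\ n^{-\frac1{\gamma-1}}.
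$$
\end{proposition}

\begin{proof}
Since $\int w_k\,dm=\eps_k\lesssim(k+1)^{-\alpha}$, Proposition~\ref{point} and (\ref{conv}) give
\begin{equation}\label{L1}
\int|P^n\varphi-P^n\varphi(0)|\,dm\lesssim|\varphi|_\nu\,(n+1)^{-\alpha}.
\end{equation}
Now use $\Cor_n(\varphi,\psi)=\int\big(P^n\varphi-P^n\varphi(0)\big)\big(\psi-\int\psi\,dm\big)\,dm$.
\end{proof}

\begin{remark}
This is Proposition 5 of \cite{CHMV}; we do not even need $\varphi(-1)=\varphi(1)$. In the formula printed in the arXiv version, $T^n$ is composed with the H\"older function. That is a misprint. By the uniform boundedness principle it would force $\|\varphi\circ T^n-\int\varphi\,dm\|_{1}\to0$, whereas this norm does not depend on $n$. The form above is the one which Young's theorem provides in \cite{CHMV}, and the one stated in \cite{BM}.
\end{remark}

\noindent\emph{Optimal bounds.} Away from the fixed point, Proposition~\ref{point} says more. By Lemma~\ref{scal} and (\ref{conv}) with $s=p$,
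\begin{equation}\label{local}
|P^n\varphi(x)-P^n\varphi(0)|\lesssim|\varphi|_\nu\,(1-|x|)^{-\gamma}(n+1)^{-p}.
\end{equation}
From this we recover the asymptotics which \cite{CHMV} deduces from \cite{Sa,G1}. They show that the rate in Proposition~\ref{main} cannot be improved. Put
$$
b_n=\eps_n-\eps_{n+1}=\frac{\eps_n^\gamma}{2\gamma}\sim An^{-p},\qquad A=\frac{(2\gamma\alpha)^p}{2\gamma},\qquad F_\gamma(n)=n^{-p}\sum_{j=1}^nj^{-\alpha}.
$$
The order of $F_\gamma(n)$ is $n^{-p}$ for $\gamma<2$, $n^{-2}\log n$ for $\gamma=2$, and $n^{-2\alpha}$ for $\gamma>2$.

\begin{proposition}\label{sharp}
Let $a<1$. There is $C=C(\gamma,\nu,a)$ such that, for $\nu$-H\"older $\varphi$ and integrable $\psi$ vanishing outside $[-a,a]$,
$$
\left|\Cor_n(\varphi,\psi)-\eps_n\int\varphi\,dm\int\psi\,dm\right|\le C\,|\varphi|_\nu\|\psi\|_1\,F_\gamma(n).
$$
If $\int\varphi\,dm=0$, then $F_\gamma(n)$ can be replaced by $n^{-p}$.
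\end{proposition}

\begin{proof}
Take $|\varphi|_\nu=1$, let constants depend on $a$, and put $e_n=P^n\varphi(0)-\int\varphi\,dm$. By (\ref{local}) it suffices to estimate $e_n$. From (\ref{L1}) we have $|e_n|\lesssim(n+1)^{-\alpha}$. Since $P^{n+1}\varphi(0)$ is the average of the two values $P^n\varphi(\pm\frac1{2\gamma})$, (\ref{local}) also gives $|e_{n+1}-e_n|\lesssim(n+1)^{-p}$.

Let $E_k=\{|x|\ge1-\eps_k\}$. Then $T^{-1}E_k=E_{k+1}\cup[-b_k,b_k]$, a disjoint union mod $0$. Applying this $n+1$ times,
$$
\int\varphi\,dm=\int_{E_0}P^{n+1}\varphi\,dm=\int_{E_{n+1}}\varphi\,dm+\sum_{k=0}^n\int_{[-b_k,b_k]}P^{n-k}\varphi\,dm .
$$
The integral over $E_{n+1}$ vanishes for large $n$. So (\ref{local}) and (\ref{conv}) yield
\begin{equation}\label{ren}
\sum_{k=0}^nb_ke_{n-k}=\eps_n\int\varphi\,dm+\mathcal O(n^{-p}).
\end{equation}
As $\sum_{k\ge0}b_k=1$, we have
$$
e_n-\sum_{k=0}^nb_ke_{n-k}=\sum_{k\le n/2}b_k(e_n-e_{n-k})+e_n\sum_{k>n/2}b_k-\sum_{n/2<k\le n}b_ke_{n-k}.
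$$
These three terms are bounded by constant multiples of $n^{-p}\sum_{k\le n}kb_k$, of $n^{-2\alpha}$ and of $n^{-p}\sum_{j\le n}|e_j|$. Each is $\mathcal O(F_\gamma(n))$, which proves the first claim.

Suppose now that $\int\varphi\,dm=0$, and let $K_n=\max_{j\le n}(j+1)^p|e_j|$. For an integer $L\ge1$ and $n\ge2L$, split the sum in (\ref{ren}) into three parts. The terms $k<L$ give $(1-\eps_L)e_n+\mathcal O_L(n^{-p})$. The terms $k>n-L$ give $\mathcal O_L(n^{-p})$. The others give $\mathcal O(L^{-\alpha}K_nn^{-p})$, uniformly in $L$. Fixing $L$ large, we obtain $(n+1)^p|e_n|\le C+\frac12K_n$ for all $n\ge 2L$. Hence $K_n$ is bounded.
\end{proof}

\begin{remark}
The only regularity used above is the following: for some $\theta<1$, we have $|\varphi(x)-\varphi(y)|\le C\theta^N$ whenever the sign itineraries of $x$ and $y$ under $T$ share an initial word with $N$ sign changes. Each sign change is a visit to $[-\frac1{2\gamma},\frac1{2\gamma}]$. So the proofs also cover the functions of \cite[Proposition 6]{CHMV}, which are H\"older with respect to a separation time.
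\end{remark}

\section{Limit theorems}

We first recall the classical expansions of a characteristic function at the origin (see \cite[\S2.6]{IL}). Let $Y$ be a centred random variable. If $\E Y^2<\infty$, then $1-\E e^{itY}=\frac12t^2\,\E Y^2+o(t^2)$. If $y^p\,\PP(Y>y)\to c_1\ge0$ and $y^p\,\PP(Y<-y)\to c_2\ge0$, then
\begin{equation}\label{cf}
1-\E e^{itY}=\begin{cases}
\Gamma(1-p)\cos\frac{\pi p}2\,|t|^p\big(c_1+c_2-i(c_1-c_2)\sgn(t)\tan\frac{\pi p}2+o(1)\big),&1<p<2,\\[4pt]
(c_1+c_2+o(1))\,t^2\log(1/|t|),&p=2.
\end{cases}
\end{equation}

The next statement is Proposition 7 of \cite{CHMV}, where it is derived from \cite{Y,G2}. We obtain it from Proposition~\ref{point} by two standard devices, Gordin's martingale decomposition \cite{Go} and products of conditional characteristic functions \cite{J}.

\begin{proposition}\label{limit}
Let $\varphi$ be $\nu$-H\"older on $\mathbb T$ with $\int\varphi\,dm=0$, and let $S_n\varphi=\sum_{k<n}\varphi\circ T^k$. The following limits hold in distribution.
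\begin{enumerate}
\item If $\gamma<2$, or if $\varphi(1)=0$ and $\nu>\frac12(\gamma-2)$, then $S_n\varphi/\sqrt n\to\mathcal N(0,\sigma^2)$. The variance vanishes exactly when $\varphi=g\circ T-g$ a.e.\ for some measurable $g$.
\item If $\gamma=2$ and $\varphi(1)\ne0$, then $S_n\varphi/\sqrt{n\log n}\to\mathcal N(0,4\varphi(1)^2)$.
\item If $\gamma>2$ and $\varphi(1)\ne0$, then $S_n\varphi/n^{1/p}$ tends to the stable law with characteristic function
$$
\exp\Big(-c|t|^p\big(1-i\sgn(t\varphi(1))\tan\tfrac{\pi p}2\big)\Big),\qquad c=A|\varphi(1)|^p\,\Gamma(1-p)\cos\tfrac{\pi p}2 .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Constants may now depend on $\varphi$. Let $B_n$ be the normalisation in the statement, and $I_0=\{0<|x|<\frac1{2\gamma}\}$. A backward orbit with $X_0\neq0$ lies in $I_0$ at time $k\ge1$ exactly when it has just changed sign. If it starts at $z\in I_0$, its return time $R$ to $I_0$ therefore satisfies $\PP_z(R>n)=w_n(z)\lesssim(n+1)^{-p}$.

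\smallskip
\emph{Centring.} Put $\chi=\sum_{n\ge0}\big(P^n\varphi-P^n\varphi(0)\big)$. By Proposition~\ref{point}, $|\chi|\lesssim\sum_kw_k$, which is finite on $(-1,1)$ and bounded on $I_0$. By (\ref{L1}) and (\ref{local}), $P^n\varphi\to0$ pointwise on $(-1,1)$, so $\chi-P\chi=\varphi$. Hence
$$
M_n=\sum_{k<n}\varphi(X_k)+\chi(X_n)-\chi(X_0)=\sum_{k<n}\big(\chi(X_{k+1})-P\chi(X_k)\big)
$$
is a martingale under $\PP_z$. Let $Y=M_R$. By the chain rule,
$$
\E_z\big[|\chi(X_n)|\,\mathbf 1_{\{R>n\}}\big]\lesssim w_n(z)\sum_{k\ge0}w_k\big(u^n(|z|)\big)=\sum_{k\ge n}w_k(z)\longrightarrow0 .
$$
Since also $\E_zR<\infty$, we get $M_{R\wedge n}\to Y$ in $L^1(\PP_z)$. Thus $\E_zY=0$.

\smallskip
\emph{One run.} For $k<R$ we have $1-|X_k|\le\eps_k$. So for any fixed $\kappa>\max(0,1-\nu\alpha)$,
$$
|Y-\varphi(1)R|\lesssim\sum_{k<R}\eps_k^\nu\lesssim R^\kappa .
$$
In case 1, either $p>2$, or $\varphi(1)=0$ and we can take $2\kappa<p$. Either way $\E_zY^2$ is bounded on $I_0$, and we put $\sigma^2=\int_{I_0}\E_zY^2\,dm(z)$.

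In cases 2 and 3 take $\kappa<1$. Let $\delta_n=1-u^n(|z|)$. Inequality (\ref{chord}) for one step, applied at $u^n(|z|)$, shows that $w_n(z)/\delta_n^\gamma$ is nonincreasing. Since $\delta_n\sim(2\gamma\alpha/n)^\alpha$, the limit $H(z)=\lim n^pw_n(z)$ exists. As $\int_{I_0}w_n\,dm=b_n$, dominated convergence gives $\int_{I_0}H\,dm=A$. It follows that (\ref{cf}) applies to $Y$, with tail constant $|\varphi(1)|^pH(z)$ on the side of $\sgn\varphi(1)$ and $0$ on the other side. Moreover $\PP_z(|Y|>y)\lesssim y^{-p}$ uniformly in $z$.

Fix $t$ and set $\Lambda_n(z)=n\big(1-\E_ze^{itY/B_n}\big)$. In all three cases the $\Lambda_n$ are uniformly bounded, because $|1-\E_ze^{isY}|\le\E_z\min(s^2Y^2,2|sY|)$. By the expansions above they converge pointwise to a function $\Lambda$, and $\exp(-\int_{I_0}\Lambda\,dm)$ is the value at $t$ of the characteristic function of the claimed limit.

\smallskip
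\emph{Summing the runs.} Let $X_0$ have law $m$, independently of the $\xi_k$. The chain is then stationary and $TX_{k+1}=X_k$. So $(X_{n-1},\dots,X_0)$ has the law of $(x,Tx,\dots,T^{n-1}x)$ under $m$. Let $\tau_1<\tau_2<\cdots$ be the times at which the chain is in $I_0$, and put
$$
\Sigma_n=\sum_{j:\,\tau_j<n}\big(M_{\tau_{j+1}}-M_{\tau_j}\big),\qquad
\Pi_n=\prod_{j:\,\tau_j<n}\Big(1-\frac{\Lambda_n(X_{\tau_j})}n\Big).
$$
The waiting time $r_n=\min\{k\ge0:X_{n+k}\in I_0\}$ is a.s.\ finite, and its law does not depend on $n$. We have
$$
\Big|\Sigma_n-\sum_{k<n}\varphi(X_k)\Big|\le(r_0+r_n)\|\varphi\|_\infty+2\sup_{I_0}|\chi| ,
$$
so it suffices to find the limit law of $\Sigma_n/B_n$.

The product $\Pi_n$ has at most $n$ factors, so $1/\Pi_n$ is uniformly bounded for large $n$. The strong Markov property, applied successively at $\tau_n,\dots,\tau_1$, gives
$$
\E\big[e^{it\Sigma_n/B_n}/\Pi_n\big]=1 .
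$$
The map $T$ is ergodic by Proposition~\ref{main}, and $\Lambda_n\to\Lambda$ in $L^1(I_0)$. By the ergodic theorem,
$$
\log\Pi_n=-\frac1n\sum_{k<n}(\mathbf 1_{I_0}\Lambda_n)(X_k)+\mathcal O(1/n)\longrightarrow-\int_{I_0}\Lambda\,dm
$$
in probability. Bounded convergence now gives $\E e^{it\Sigma_n/B_n}\to\exp(-\int_{I_0}\Lambda\,dm)$.

\smallskip
\emph{Zero variance.} If $\varphi=g\circ T-g$, the sums $S_n\varphi$ are tight and $\sigma^2=0$. Conversely, if $\sigma^2=0$, then $M_{R\wedge n}=\E_z[Y\mid X_0,\dots,X_n]=0$ for a.e.\ $z\in I_0$. Along the stationary chain the increments of $M$ thus vanish from time $\tau_1$ on, and by stationarity they vanish at all times. This means that $\chi=(P\chi)\circ T$ a.e., so we can take $g=P\chi$.
\end{proof}

\section{Generalizations}

\emph{Bounded variation.} For observables of bounded variation the argument of Lemma~\ref{reflect} is enough, and it gives an explicit constant. If $\varphi$ is nondecreasing, then $\varphi(x)-\varphi(-x)$ is odd, nondecreasing and at most $\Var\varphi$. That argument shows that $P^n\varphi(y)-P^n\varphi(-y)\le w_n(y)\Var\varphi$ for $0<y<1$. Since $P^n\varphi$ is nondecreasing, we get $\int|P^n\varphi-P^n\varphi(0)|\,dm\le\frac12\eps_n\Var\varphi$. By the Jordan decomposition, every $\varphi$ of bounded variation satisfies
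$$
|\Cor_n(\varphi,\psi)|\le\eps_n\,\Var\varphi\ \|\psi\|_\infty .
$$

\noindent\emph{Interval maps.} The map $S(x)=-T(|x|)$, with $S(0)=1$, is of Grossmann--Horner type, with a cusp of exponent $1/\gamma$. For $\gamma=2$ it is Hemmer's map $1-2\sqrt{|x|}$ \cite{H}. Since $S$ is even and $|S|=|T|$, we have $S\circ T=S\circ S$. So $S$ preserves the measure $\mu=S_*m$, whose density with respect to $dx$ is $u'(-x)$. The correlations of $\varphi$ and $\psi$ for $(S,\mu)$ are equal to $\Cor_n(\varphi\circ S,\psi\circ S)$. As $S$ is H\"older, Proposition~\ref{main} gives the rate $n^{-1/(\gamma-1)}$ for these maps too. Other cusp exponents are not covered by our argument.

\end{document}
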